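\documentclass{amsart}
\usepackage{amssymb,enumerate}

\keywords{Liv\v{s}ic Theorem, Hilbert space, diffeomorphism cocycles}
\title{Liv\v{s}ic Theorem for Diffeomorphisms of Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\ee}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

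\begin{document}

\begin{abstract}
The Liv\v{s}ic Theorem holds, with no growth assumption, for linear maps of a Banach space and for diffeomorphisms of a closed manifold. We show that it fails for diffeomorphisms of Hilbert space. Over every Anosov diffeomorphism and every infinite transitive shift of finite type there is a Lipschitz cocycle of $C^\infty$ diffeomorphisms of the unit ball, with all derivatives of the generator bounded, which is trivial along every periodic orbit and has no continuous transition function. We also prove that the theorem does hold in Hilbert space when the derivatives are uniformly compact perturbations of the identity. The proof of this part uses no multiplicative ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\si$ be a homeomorphism of a compact metric space $X$ and let $G$ be a topological group. A map $a:X\to G$ generates the \emph{cocycle}
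$$a(n,x)=a(\si^{n-1}x)\cdots a(x),\qquad a(-n,x)=a(n,\si^{-n}x)^{-1}\qquad(n\ge0).$$
It is a \emph{coboundary} if $a(x)=t(\si x)t(x)^{-1}$ for some continuous $t:X\to G$, called a \emph{transition function}. For a coboundary the \emph{periodic obstructions vanish}:
\begin{equation}\label{po}
a(n,p)=e\quad\text{whenever }\si^np=p .
\end{equation}

Liv\v{s}ic \cite{L1,L2} proved that (\ref{po}) is also sufficient for H\"older cocycles over hyperbolic systems when $G$ has a complete bi-invariant metric. For other groups his method needs the cocycle to grow slowly compared with the hyperbolicity of $\si$. Under such an assumption it was carried out for Banach algebras in \cite{BN} and for groups of diffeomorphisms in \cite{NT,LW}. The central question of the subject became whether the growth assumption can always be dropped. It is stated for complete metric groups in the introduction of \cite{KP}.

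Kalinin \cite{Ka} dropped it for $GL(d,\mr)$, and his theorem was then extended in two directions. Grabarnik and Guysinsky \cite{GG} removed finite dimensionality by proving it for Banach rings (see also \cite{KS}). Kocsard and Potrie \cite{KP} in low dimension, and Avila, Kocsard and Liu \cite{AKL} in every dimension, removed linearity by proving it for $C^{1+\beta}$ diffeomorphisms of closed manifolds. Analytic germs are treated in \cite{NP}, and \cite{Sa} has a recent account. In this paper we show that finite dimensionality and linearity cannot be removed together. We also give a compactness condition under which they can.

The positive result uses the same hypothesis on $\si$ as \cite{Ka,GG}.

\begin{definition}
The map $\si$ has the \emph{closing property} if there are $\delta_0,\la,C>0$ such that, whenever $\delta=\dist(x,\si^nx)\le\delta_0$, there are points $p=\si^np$ and $z$ with
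$$\dist(\si^ip,\si^iz)\le C\delta e^{-\la i},\quad \dist(\si^ix,\si^iz)\le C\delta e^{-\la(n-i)}\qquad(0\le i\le n).$$
\end{definition}

The negative result needs only the following.

\begin{definition}
The map $\si$ \emph{has a horseshoe} if there are $N\ge1$ and a compact set $K=\si^NK$ such that $K,\si K,\dots,\si^{N-1}K$ are disjoint and $\si^N|_K$ is topologically conjugate to the full shift on two symbols.
\end{definition}

Anosov diffeomorphisms and infinite transitive shifts of finite type are bi-Lipschitz and have both properties (see \cite{KH}).

Let $H$ be a real separable Hilbert space. For $f:H\to H$ put $\|f\|_k=\max_{0\le j\le k}\sup_v\|D^jf(v)\|$. For a bounded operator $B$ let $s_j(B)$ be its distance to the operators of rank less than $j$.

\begin{definition}
Let $\G(H)$ be the group of $C^\infty$ diffeomorphisms $g$ of $H$ with $\|g^{\pm1}-\id\|_k<\infty$ for all $k$. A map $a:X\to\G(H)$ is \emph{$\alpha$-H\"older} (\emph{Lipschitz} if $\alpha=1$) if for every $k$
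$$\|a(x)^{\pm1}-a(x')^{\pm1}\|_k\le C_k\dist(x,x')^\alpha .$$
It has \emph{uniformly compact derivative} if $\sup_{x,v}s_j(Da(x)(v)-I)\to0$ as $j\to\infty$.
\end{definition}

The norms $\|g^{\pm1}-h^{\pm1}\|_k$ make $\G(H)$ a complete metrizable group. When $X$ is a closed manifold, we say that $a$ is $C^m$ if the maps $(x,v)\mapsto a(x)^{\pm1}v-v$ have bounded continuous derivatives of order at most $m$ in $x$ and of all orders in $v$.

\begin{main}
\begin{enumerate}[\upshape(A)]
\item Let $\si$ be bi-Lipschitz with a horseshoe, and let $\dim H=\infty$. There is a Lipschitz map $a:X\to\G(H)$, with every $a(x)$ equal to the identity outside the unit ball, whose periodic obstructions vanish and which is not a coboundary. Moreover, there is no family of bijections $t(x)$ of $H$ such that $a(x)=t(\si x)t(x)^{-1}$ and $x\mapsto t(x)w$ is continuous for each $w\in H$. If $\si$ is a $C^\infty$ diffeomorphism of a closed manifold, $a$ can be taken $C^m$ for any given finite $m$.
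\item Let $\si$ be transitive with the closing property, and let $a:X\to\G(H)$ be $\alpha$-H\"older with uniformly compact derivative. If the periodic obstructions vanish, then $a$ is a coboundary with an $\alpha$-H\"older transition function $t:X\to\G(H)$.
\end{enumerate}
\end{main}

The Liv\v{s}ic Theorem is known to fail for real cocycles of very low regularity (see \cite{JZ}). The failure in (A) has a different cause, since the cocycle is $C^\infty$ in the fiber and has any prescribed finite smoothness in the base. We do not know whether it can be $C^\infty$ in the base as well. The compactness hypothesis in (B) holds automatically if $\dim H<\infty$, and in that case (B) is a non-compact version of \cite{AKL}. The hypothesis cannot be weakened to compactness of each $Da(x)(v)-I$; see Remark \ref{rank}.

\section{Growth of Derivatives}

For $a:X\to\G(H)$ consider the subadditive cocycle $s(n,x)=\ln\sup_v\|Da(n,x)(v)\|$ and the numbers
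$$r=\lim_{n\to\infty}\frac1n\sup_xs(n,x)=\inf_{n\ge1}\frac1n\sup_xs(n,x),\qquad r_p=\frac{s(k,p)}k\quad(p=\si^kp).$$
Part (B) rests on a nonlinear version of the periodic approximation theorem of \cite{GG}.

\begin{theorem}\label{approx}
Let $\si$ have the closing property, and let $a:X\to\G(H)$ be $\alpha$-H\"older with uniformly compact derivative. Then $r\le\sup r_p$, the supremum being taken over all periodic points and their periods.
\end{theorem}

\begin{corollary}\label{sub}
If in addition the periodic obstructions vanish, then for every $j\ge1$ and $\ee>0$ there is $C$ such that $\|D^j(a(n,x)^{\pm1})\|\le Ce^{\ee n}$ for all $x\in X$ and $n\ge0$.
\end{corollary}

\begin{proof}
All $r_p$ vanish, which gives the bound for $Da(n,x)$. The inverses $a(n,x)^{-1}$ are the values of the cocycle over $\si^{-1}$ generated by $a(x)^{-1}$. This generator has uniformly compact derivative, because $B^{-1}-I=-B^{-1}(B-I)$, and $\si^{-1}$ has the closing property. So Theorem \ref{approx} applies to it too.

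For $j\ge2$ the chain rule writes $D^ja(n,x)$ as a sum over $0\le i<n$. The $i$-th term is $Da(n-i-1,\si^{i+1}x)$ applied to a fixed polynomial in the derivatives of $a(\si^ix)$ and the derivatives of $a(i,x)$ of orders $1,\dots,j-1$. The claim follows by induction on $j$, and likewise for the inverses.
\end{proof}

Part (A) rests on a sequence of cocycles with uniform bounds whose orbits are more and more spread out.

\begin{theorem}\label{models}
Let $\si$ be bi-Lipschitz with a horseshoe, and let $\dim H=\infty$. There are $x_0\in X$, $c>0$, maps $a_J:X\to\G(H)$ and points $v_J$ of the unit ball, $J=1,2,\dots$, such that:
\begin{enumerate}[\upshape(i)]
\item the periodic obstructions of $a_J$ vanish, and $a_J(x)=\id$ outside the unit ball;
\item for each $k$, the norms $\|a_J(x)^{\pm1}-\id\|_k$ and the Lipschitz constants of $a_J^{\pm1}$ for $\|\cdot\|_k$ are bounded independently of $J$;
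\item $\|a_J(n,x_0)v_J-a_J(n',x_0)v_J\|\ge c$ for $0\le n<n'\le2^J$.
\end{enumerate}
If $\si$ is a $C^\infty$ diffeomorphism of a closed manifold and $m$ is given, the $a_J$ can be taken $C^m$ with bounds independent of $J$.
\end{theorem}

\section{Proof of Theorem \ref{approx}}

As in \cite{AKL}, we follow an orbit of the skew product by an orbit lying over a periodic point. The Pesin theory used there is replaced by a finite-time estimate. Its hypothesis, almost multiplicativity of norms, is in the spirit of the avalanche principle \cite{GS}, but no spectral gap is needed.

Let $\W H$ be the Hilbert sum of the exterior powers $\W^kH$, $k\ge0$. For a bounded operator $B$ put
$$\mathcal N(B)=\|\W B\|=\sup_{k\ge0}\|\W^kB\|.$$
This quantity is submultiplicative, and $1\le \mathcal N(B)\le\prod_j\max(1,s_j(B))$. Given operators $B_0,B_1,\dots$, write $B_{ij}=B_{j-1}\cdots B_i$, with $B_{ii}=I$.

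\begin{lemma}\label{green}
Suppose that all $\mathcal N(B_i)$ are finite and that
$$\mathcal N(B_{0i})\,\mathcal N(B_{ij})\,\mathcal N(B_{jn})\le Q\,\mathcal N(B_{0n})\qquad(0\le i\le j\le n).$$
Then the equations $u_j=B_{j-1}u_{j-1}+e_j$, $1\le j\le n$, have a solution which is linear in $(e_j)$ and satisfies $\max\|u_j\|\le2nQ\max\|e_j\|$.
\end{lemma}

\begin{proof}
Let $\epsilon_e$ be exterior multiplication by $e\in H$, and let $\iota_\xi=\epsilon_\xi^*$. Then $\|\epsilon_e\|=\|\iota_e\|=\|e\|$ and
$$\iota_\xi\epsilon_e+\epsilon_e\iota_\xi=\langle\xi,e\rangle,\qquad\iota_\xi\,\W B=\W B\,\iota_{B^*\xi}.$$
Choose unit vectors $\omega,\omega'$ with $Z=\langle\omega',\W B_{0n}\omega\rangle\ge\mathcal N(B_{0n})/2$. Define operators $G_{ji}$ on $H$ by
$$\langle\xi,G_{ji}e\rangle=\begin{cases}\phantom{-}Z^{-1}\langle\omega',\W B_{jn}\,\iota_\xi\,\W B_{ij}\,\epsilon_e\,\W B_{0i}\,\omega\rangle,&j\ge i,\\[2pt]
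-Z^{-1}\langle\omega',\W B_{in}\,\epsilon_e\,\W B_{ji}\,\iota_\xi\,\W B_{0j}\,\omega\rangle,&j<i.\end{cases}$$
(This is the usual fermionic two-point function.) We have $\|G_{ji}\|\le2Q$. The second identity above gives $G_{ji}=B_{j-1}G_{j-1,i}$ for $j\ne i$. The two identities together give $G_{ii}-B_{i-1}G_{i-1,i}=I$. Take $u_j=\sum_{i=1}^nG_{ji}e_i$.
\end{proof}

Fix $0<\ee<1/10$ and $0<\eta<\min(\ee,\alpha\la\ee/10)$. Let $A$ bound the first derivatives of all $a(x)^{\pm1}$. Along an orbit $x_i=\si^ix$, $v_{i+1}=a(x_i)v_i$, put $B_i=Da(x_i)(v_i)$. For an integer interval $I=[i,j)$ put
$$B_I=B_{ij},\qquad F(I)=\ln\mathcal N(e^{-\eta|I|}B_I).$$
We have $s_j(B_i)\le1+s_j(B_i-I)$, so only a bounded number of the $s_j(B_i)$ exceed $e^\eta$. Hence $F$ is subadditive and $0\le F(I)\le C_\eta|I|$, with $C_\eta$ independent of the orbit. This is the only use of compactness. Fix an integer $M\ge\max(1/\ee,C_\eta/\eta)$.

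\begin{lemma}\label{block}
There are arbitrarily large $n$ divisible by $M$, and orbits for which $I=[0,n)$ and its $M$ consecutive subintervals $I_1,\dots,I_M$ of equal length satisfy:
\begin{enumerate}[\upshape(a)]
\item $\dist(x_{i'},x_{i''})\le\delta_0$ for some $i'\in I_1$ and $i''\in I_M$;
\item $\sum_lF(I_l)\le F(I)+2\eta n$;
\item $\|B_I\|\ge e^{(r-\eta)n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $X$ into finitely many sets of diameter at most $\delta_0$. Let $c(I)$ be the number of these sets visited by the points $x_i$, $i\in I$. Take any $j_0$ so large that $s(n,x)\le(r+\eta)n$ for all $x$ and $n\ge M^{j_0}$. For $J>j_0$ choose an orbit with $\|B_{[0,M^J)}\|\ge\frac12e^{rM^J}$. For $j_0<j\le J$ cut $[0,M^J)$ into intervals $I$ of length $M^j$, and put
$$\Delta(I)=\frac{\sum_lF(I_l)-F(I)}{|I|}+\sum_l\big(c(I)-c(I_l)\big)+\Big(r+\eta-\frac{\ln\|B_I\|}{|I|}\Big).$$
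All three terms are nonnegative. Average over the intervals of length $M^j$ and then over $j$. The first two terms telescope in $j$, so they contribute $O(1/(J-j_0))$. By submultiplicativity the third contributes at most $\eta+M^{-J}\ln2$. So for large $J$ some interval has $\Delta(I)\le2\eta<1$. This gives (b) and (c). It also gives $c(I_l)=c(I)$ for all $l$, so that $I_1$ and $I_M$ visit the same sets, and (a) follows. Finally, shift the origin of time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Take an orbit from Lemma \ref{block}. Below, $C$ denotes constants independent of $n$. Two cut points $i\le j$ split at most two of the intervals $I_l$. Therefore (b) gives
$$F([0,i))+F([i,j))+F([j,n))\le F(I)+2\eta n+2C_\eta n/M\le F(I)+4\eta n .$$
Apply Lemma \ref{green} to the operators $e^{-\eta}B_j$ and multiply the $j$-th term of the solution by $e^{\eta j}$. This shows that the equations $u_j=B_{j-1}u_{j-1}+e_j$ have a linear solution operator of norm at most $Q_n=2ne^{5\eta n}$ in the maximum norm.

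By (a) and the closing property there is an orbit $p_i=\si^ip$ of period $k=i''-i'\in[(1-2\ee)n,n]$ such that
$$\dist(p_i,x_i)\le Ce^{-\la\ee n}\quad\text{for }i_1\le i<n-i_1,\qquad i_1=\lceil2\ee n\rceil .$$
Put $f_i=a(p_i)$ for these $i$, and $f_i=a(x_i)$ for the other $i\in I$. Then $\|f_i-a(x_i)\|_1\le\beta_n=Ce^{-\alpha\la\ee n}$, and $Q_n^2\beta_n\to0$ by the choice of $\eta$.

We look for points with $f_i(v_i+u_i)=v_{i+1}+u_{i+1}$. These equations read
$$u_{i+1}=B_iu_i+E_i(u_i),\qquad\|E_i(0)\|\le\beta_n,\quad\|DE_i(u)\|\le\beta_n+C\|u\|.$$
For large $n$, the solution operator composed with $(E_i)$ is a contraction of the ball of radius $2Q_n\beta_n$ into itself. Its fixed point is the required orbit. The operators $B_i'=Df_i(v_i+u_i)$ satisfy $\|B_i'-B_i\|\le CQ_n\beta_n$.

Each product $B'_{ij}$ consists of at most three derivatives of the cocycle, so $\|B_{ij}\|$ and $\|B'_{ij}\|$ are at most $Ce^{(r+\eta)(j-i)}$. Hence
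$$\|B'_{0n}-B_{0n}\|\le\sum_{i}\|B'_{i+1,n}\|\,\|B_i'-B_i\|\,\|B_{0i}\|\le CnQ_n\beta_ne^{(r+\eta)n}=o\big(e^{(r-\eta)n}\big).$$
By (c), $\|B'_{0n}\|\ge\frac12e^{(r-\eta)n}$ for large $n$. Remove the $2i_1$ factors that do not lie over the periodic orbit, and complete the period with at most $2i_1$ factors. This gives
$$s(k,p_{i_1})\ge(r-\eta)n-4i_1\ln A-\ln2 .$$
Divide by $k$, let $n\to\infty$, and then let $\ee\to0$.
\end{proof}

\section{Proof of Theorem \ref{models}}

We build a binary counter in $\mr^d$, $d=4J+5$, driven by one aperiodic orbit of $\si$. Its $k$-th level switches at intervals of order $2^k$. To know when to switch, the cocycle has to locate $x$ with exponential precision, so a Lipschitz cocycle can only move this level by a distance exponentially small in $2^k$. We therefore choose a Riemannian metric in which the lower levels contract a coordinate just before it is switched and expand it afterwards. The difficulty is to keep the geometry of this metric bounded independently of $J$. Two facts achieve this: each level is computed from the previous one by a $1$-Lipschitz map, and no coordinate is read while it is contracted. In the last step we transfer the example to Hilbert space.

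Throughout this section constants do not depend on $J$. With $N$ as in the definition of a horseshoe, put
$$L_k=2^{k+1}N,\qquad q_k=8L_k,\qquad R_k=L_k^2\qquad(k\ge0).$$

\subsection{The driving orbit}

\begin{lemma}\label{orbit}
There are an orbit $x_n=\si^nx_0$, $n\in\mz$, and $\kappa\ge1$ such that $\dist(x_n,x_m)\ge e^{-\kappa q_k}$ whenever $q_k\nmid n-m$.
\end{lemma}

\begin{proof}
Let $\nu$ be the $2$-adic valuation, and let $x_0\in K$ be coded by the Toeplitz sequence $\nu(3j+1)\bmod2$, $j\in\mz$. If $N\nmid n-m$, the two points lie in different sets $\si^iK$ and are a definite distance apart. Otherwise, after applying fewer than $N$ iterates of $\si$, we may assume $n=Nn'$ and $m=Nm'$, where $l=\nu(n'-m')<k+4$. For some $0\le j<2^{l+2}$ we have $\nu(3(n'+j)+1)=l+1$, and then $\nu(3(m'+j)+1)=l$. So $x_{n+Nj}$ and $x_{m+Nj}$ have different symbols at position $0$ and are a definite distance apart. Since $Nj<2q_k$ and $\si$ is Lipschitz, the claim follows.
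\end{proof}

Enlarge $\kappa$ so that $\si^{\pm1}$ are $e^\kappa$-Lipschitz, and put $\delta_k=e^{-8\kappa q_k}$. Let $\psi_k:X\to[0,1]$ be a $C\delta_k^{-1}$-Lipschitz function equal to $1$ within distance $\delta_k$ of the set $\{x_n:q_k\mid n\}$ and to $0$ at distance $2\delta_k$ or more. In the smooth case take $\psi_k$ smooth, with $C^m$ norm at most $C\delta_k^{-m}$.

By Lemma \ref{orbit}, $\psi_j$ is constant on the ball of radius $\delta_j$ about each $x_n$. Its value there is $1$ if $q_j\mid n$ and $0$ otherwise. Since $2\delta_ke^{2\kappa q_k}\le\delta_{k-1}$, we obtain
\begin{equation}\label{plateau}
\psi_k(x)>0\quad\Longrightarrow\quad\psi_j(\si^nx)=\psi_j(x_n)\quad\text{for }j<k,\ |n|\le2q_k .
\end{equation}

\subsection{Doubling a square}

Give $\mc$ the norm $|z|_1=|\re z|+|\im z|$, and write $\ii=\sqrt{-1}$. Let $\gamma_k$ run counterclockwise at unit speed around a square of side $L_k$:
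$$\gamma_k(nL_k+\tau)=\ii^n\big(L_k/2+\ii(\tau-L_k/2)\big),\qquad n\in\mz,\quad0\le\tau\le L_k .$$
We call this piece of $\gamma_k$ the $n$-th side. The affine function $\ell_{k,n}(z)=L_k/2-\re(\ii^{-n}z)$ vanishes on it and depends only on $n\bmod4$. Put $w_n=\ii^{\lceil n/2\rceil}(1+\ii)/2$, so that $w_{n+2}=\ii w_n$. Define
$$\Phi_k(z,\vartheta)=\sum_{s=0}^3\vartheta_s\,\ell_{k,s}(z)\,w_s,\qquad z\in\mc,\quad\vartheta\in[-1,1]^4 .$$

The four numbers $\vartheta_s$ will be signs, each of which changes when $\gamma_k$ passes the middle of the corresponding side, as in a twisted ring counter. Precisely, put $\tau_{k,s}=(s+\frac12)L_k$ for $0\le s\le3$. Let $\vartheta_{k,s}(n)$ be the $q_k$-periodic sequence which equals $1$ for $\tau_{k,s}<n\le\tau_{k,s}+4L_k$ and $-1$ on the rest of a period. Write $\vartheta_k(n)=(\vartheta_{k,s}(n))_s$ and
$$\vartheta^m=\vartheta_k((2m+1)L_k),\qquad c_{k,m}=\gamma_k((2m+1)L_k).$$
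Both depend only on $m\bmod4$, and $\vartheta^m$ does not depend on $k$. The point $c_{k,m}$ is a corner of the square.

\begin{lemma}\label{square}
\begin{enumerate}[\upshape(a)]
\item For every $\vartheta\in[-1,1]^4$ the affine map $\Phi_k(\cdot,\vartheta)$ is $1$-Lipschitz for $|\cdot|_1$.
\item $\Phi_k(\gamma_k(n),\vartheta_k(n))=\gamma_{k+1}(n)$ for all $n\in\mz$.
\item $\ell_{k+1,m}(\Phi_k(z,\vartheta^m))=0$ for all $z\in\mc$, and $\Phi_k(c_{k,m},\vartheta^m)$ is the midpoint of the $m$-th side of $\gamma_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivatives in $\re z$ and $\im z$ are $(\ii\vartheta_2-\vartheta_0)w_0$ and $(\ii\vartheta_3-\vartheta_1)w_1$. Their norms are $\max(|\vartheta_0|,|\vartheta_2|)$ and $\max(|\vartheta_1|,|\vartheta_3|)$.

(b) Write $L=L_k$. If the sign with index $s$ last changed on the $j$-th side, then $j\equiv s\pmod4$ and $\vartheta_{k,s}w_s=w_j$. At time $nL+\tau$ the functions $\ell_{k,n-3}$, $\ell_{k,n-2}$, $\ell_{k,n-1}$, $\ell_{k,n}$ take the values $L-\tau$, $L$, $\tau$, $0$ on $\gamma_k$. So $\Phi_k$ takes the value
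$$(L-\tau)w_{n-3}+Lw_{n-2}+\tau w_{n-1}.$$
Now
\begin{equation}\label{ws}
w_{2m-3}=w_{2m-2}=\ii^m(1-\ii)/2,\qquad w_{2m-1}=w_{2m}=\ii^m(1+\ii)/2 .
\end{equation}
The value is therefore $\ii^m(L+\ii(\tau-L))$ if $n=2m$, and $\ii^m(L+\ii\tau)$ if $n=2m+1$. In both cases it equals $\gamma_{k+1}(nL+\tau)$.

(c) The four numbers $\vartheta^m_sw_s$ are those in (\ref{ws}), so $\re(\ii^{-m}\vartheta^m_sw_s)=\frac12$ for each $s$. Since $\sum_s\ell_{k,s}\equiv2L_k$, we get $\re(\ii^{-m}\Phi_k(z,\vartheta^m))=L_k=L_{k+1}/2$. The last assertion is a case of (b).
\end{proof}

\subsection{The metric}

Denote the coordinates of $y\in\mr^d$ by $y_*$ (level $-1$) and $\zeta_{k,s}$ (level $k$), where $0\le k\le J$ and $0\le s\le3$. We also number them $y_1,\dots,y_d$ in order of increasing level. Fix smooth functions with the following properties:
\begin{itemize}
\item $P:\mr\to\mc$ has compact support, and $P(n)=\gamma_0(n)$ for $n=0,\dots,q_0-1$;
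\item $\theta:\mr\to[-1,1]$ equals the sign function outside $(-1,1)$;
\item $\chi:\mr\to[0,1]$ equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$;
\item $b:\mc\to[0,1]$ is supported in $\{|z|_1\le1/8\}$, and $b(0)=1$.
\end{itemize}
Define functions on $\mr^d$, which we call \emph{signals}, by $z_0=P(y_*)$, $h_{0,m}=0$ and
\begin{align*}
z_{k+1}&=\Phi_k\Big(z_k,\big(\theta(\zeta_{k,s}/R_k)\big)_{s}\Big),\\
h_{k+1,m}&=L_{k+1}\,b\Big(\frac{z_k-c_{k,m}}{L_k}\Big)\prod_{s=0}^3\chi\Big(\frac{\vartheta^m_s\zeta_{k,s}}{R_k}\Big)\qquad(0\le m\le3).
\end{align*}
The signals $z_k$ and $h_{k,s}$ depend only on the coordinates of level less than $k$.

Let $\mu$ be a large constant, to be fixed in Section \ref{push}. To the coordinate $y_i=\zeta_{k,s}$ attach $u_i=\mu h_{k,s}$ and $\rho_i=1/L_k$. To $y_*$ attach $u_i=0$ and $\rho_i=1$. Then $\sum_i\rho_i\le C$. We give $\mr^d$ the Riemannian metric with orthonormal frame
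$$e_i=e^{u_i}\,\partial/\partial y_i .$$

\begin{lemma}\label{bounded}
For every signal $F$ and every $n\ge1$,
$$|e_{i_1}\cdots e_{i_n}F|\le C_n\rho_{i_1}\cdots\rho_{i_n}.$$
\end{lemma}

\begin{proof}
We first prove the bound for ordinary partial derivatives. Write $z_{k+1}=A_kz_k+b_k$, where $A_k$ and $b_k/L_k$ are fixed smooth functions of $(\zeta_{k,s}/R_k)_s$ with bounded derivatives. The real linear map $A_k$ has norm at most $1$ by Lemma \ref{square}(a). With $b_{-1}=P(y_*)$ we have
$$z_k=\sum_{j=-1}^{k-1}A_{k-1}\cdots A_{j+1}b_j .$$
Take a partial derivative of order $n$, and let $l$ be the lowest level that it involves. Only the terms with $j\le l$ survive. In each of them at most $n$ factors are differentiated, and the remaining factors $A_i$ have norm at most $1$. Each differentiation at a level $i\ge0$ contributes a factor $R_i^{-1}=L_i^{-2}$. The sizes of the surviving $b_j$ add up to at most $CL_l$, or to at most $C$ if $l=-1$. This proves the bound for $z_k$.

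When $h_{k+1,m}$ is differentiated, every term gains an extra factor $1/L_k$, either from the argument of $b$ or from $R_k^{-1}=L_k^{-1}\cdot L_k^{-1}$. This factor cancels the prefactor $L_{k+1}$, and the bound for $h_{k+1,m}$ follows.

Next we show that no signal depends on $\zeta_{k,m}$ near the support of $h_{k,m}$. Let $k\ge1$. This support lies in the open set
$$O=\{\vartheta^m_s\zeta_{k-1,s}>R_{k-1}\text{ for all }s,\quad|z_{k-1}-c_{k-1,m}|_1<L_{k-1}/4\}.$$
On $O$ we have $z_k=\Phi_{k-1}(z_{k-1},\vartheta^m)$. By Lemma \ref{square}(a) and (c), $\ell_{k,m}(z_k)=0$ on $O$, and $z_k$ is within $L_k/8$ of the midpoint of a side. The first fact shows that $z_{k+1}$ does not depend on $\zeta_{k,m}$ on $O$. The second shows that $z_k$ is farther than $L_k/8$ from every corner, so all the $h_{k+1,s}$ vanish on $O$. Higher signals depend on $\zeta_{k,m}$ only through $z_{k+1}$, and lower ones do not depend on it.

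So if $F'$ is a signal or a partial derivative of one, then $\partial F'/\partial y_i=0$ wherever $u_i\ne0$. Hence $e_iF'=\partial F'/\partial y_i$ everywhere, and $e_{i_1}\cdots e_{i_n}F$ is an ordinary partial derivative of $F$.
\end{proof}

\subsection{The cocycle on $\mr^d$}\label{push}

Put $\ee_0=6R_0$ and $\ee_k=6R_ke^{-\mu L_k}$ for $k\ge1$. To each coordinate $y_i$ attach a function $\xi_i:X\to\mr$ as follows:
\begin{align*}
\xi_*&=g\circ\si-g,\qquad g=\sum_{j=0}^{q_0-1}j\,\psi_0\circ\si^{-j},\\
\xi_{k,s}&=\ee_k\big(\psi_k\circ\si^{-\tau_{k,s}}-\psi_k\circ\si^{-\tau_{k,s}-4L_k}\big).
\end{align*}
The Lipschitz norm of $\psi_k\circ\si^{-n}$ for $0\le n\le q_k$ is at most $e^{CL_k}$, and so is its $C^m$ norm in the smooth case. We fix $\mu$ so large that
\begin{equation}\label{small}
\|\xi_i\|_{\mathrm{Lip}}\le C\rho_i,\qquad\text{and }\|\xi_i\|_{C^m}\le C\rho_i\text{ in the smooth case.}
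\end{equation}
For $\phi\in[0,1]$ and $x\in X$ define a diffeomorphism $f^\phi(x)$ of $\mr^d$ by
$$y_i\longmapsto y_i+\phi\,\xi_i(x)\,e^{u_i(y)}\qquad(1\le i\le d).$$
It is the composition of the flows of the fields $\phi e_i$ for the times $\xi_i(x)$, taken in the order $i=d,d-1,\dots,1$. A \emph{trajectory over $x$} is a sequence $y(n)$, $n\in\mz$, with $y(n+1)=f^\phi(\si^nx)y(n)$. For each $k$, the coordinates of level at most $k$ evolve invertibly and independently of the others.

\begin{lemma}\label{trivial}
For every $\phi\in[0,1]$ the periodic obstructions of $f^\phi$ vanish.
\end{lemma}

\begin{proof}
First we show that on every trajectory over $x_0$ the coordinates of level at most $k$ are $q_k$-periodic. This is clear for $y_*$, because $g(x_n)=n\bmod q_0$. The coordinate $\zeta_{k,s}$ changes only at the times $n\equiv\tau_{k,s}\pmod{4L_k}$, and it changes by $\pm\phi\ee_ke^{\mu h_{k,s}(y(n))}$ with alternating signs. For $k=0$ the exponent is zero. For $k\ge1$ it is $4L_k$-periodic by induction, since $4L_k=q_{k-1}$. So consecutive changes cancel.

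Now take a trajectory over any point $x$, and suppose that $\psi_k(\si^nx)>0$. By (\ref{plateau}), during the time interval $[n,n+q_k]$ the coordinates of level less than $k$ move as they do on some trajectory over $x_0$ during $[0,q_k]$. Therefore
\begin{equation}\label{cancel}
h_{k,s}\big(y(n+\tau_{k,s})\big)=h_{k,s}\big(y(n+\tau_{k,s}+4L_k)\big).
\end{equation}
For $k=0$ this is trivial.

Finally, let $\si^Tx=x$. We show by induction on the level that every trajectory over $x$ is $T$-periodic. This holds for $y_*$, because $\xi_*=g\circ\si-g$. If it holds below level $k$, we may shift the index in sums over a period. The change of $\zeta_{k,s}$ over any $T$ consecutive steps then equals
$$\phi\,\ee_k\sum_{n=0}^{T-1}\psi_k(\si^nx)\Big(e^{\mu h_{k,s}(y(n+\tau_{k,s}))}-e^{\mu h_{k,s}(y(n+\tau_{k,s}+4L_k))}\Big),$$
and each term vanishes by (\ref{cancel}).
\end{proof}

\begin{lemma}\label{counter}
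Let $\phi=1$, and let $y(n)$ be the trajectory over $x_0$ with $y_*(0)=0$ and $\zeta_{k,s}(0)=-3R_k$. Then for all $k\le J$ and all $n$,
$$z_k(y(n))=\gamma_k(n),\qquad\zeta_{k,s}(n)=3R_k\vartheta_{k,s}(n).$$
\end{lemma}

\begin{proof}
We have $y_*(n)=n\bmod q_0$, so the first formula holds for $k=0$. The second holds for $k=0$ because $\ee_0=6R_0$. Suppose that both hold for $k-1$. Lemma \ref{square}(b) gives the first formula for $k$.

The coordinate $\zeta_{k,s}$ changes at the times $n=(2m+1)L_{k-1}$ with $m\equiv s\pmod4$. At these times $z_{k-1}=c_{k-1,s}$, and the coordinates of level $k-1$ form the vector $3R_{k-1}\vartheta^s$. So $h_{k,s}=L_k$, and $\zeta_{k,s}$ changes by $\pm\ee_ke^{\mu L_k}=\pm6R_k$. This is the second formula.
\end{proof}

\subsection{Passing to Hilbert space}

It remains to realize a thickening of our Riemannian manifold as an open subset of Hilbert space, with bounds that do not depend on $d$. We send each point to the square root of a probability density concentrated near it. This is the classical device that realizes the Fisher information metric inside $L^2$.

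\begin{prop}\label{embed}
Let $u_1,\dots,u_d$ be bounded smooth functions on $\mr^d$, with $u_i$ depending only on $y_1,\dots,y_{i-1}$, and put $e_i=e^{u_i}\partial/\partial y_i$. Suppose that
\begin{equation}\label{T}
|e_{i_1}\cdots e_{i_n}u_j|\le C_n\rho_{i_1}\cdots\rho_{i_n}\quad(n\ge1),\qquad\sum_i\rho_i\le C_0 .
\end{equation}
Let $H_0=L^2(\mr^d)$. Then there are $\delta>0$, a smooth function $\phi:H_0\to[0,1]$ with $\phi(0)=1$, and a diffeomorphism $\Theta$ of $\mr^d\times\{w\in H_0:\|w\|<\delta\}$ onto an open subset of the ball of radius $2$ in $H_0\oplus\mr^d$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item The vector fields $V_i=\Theta_*(\phi(w)e_i)$, extended by zero, are smooth, and $\|V_i\|_k\le C_k'$ for all $k$.
\item If $\|\Theta(y,0)-\Theta(y',0)\|\le\ee\le\delta$, then the Riemannian distance from $y$ to $y'$ is at most $C'\ee$.
\end{enumerate}
The constants $\delta$, $C'$, $C'_k$ depend only on the constants $C_n$ in \textup{(\ref{T})}.
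\end{prop}

\begin{proof}
Write $U(y)=\mathrm{diag}(e^{u_i(y)})$, and $e_v=\sum v_ie_i$ for $v\in\mr^d$. Let $|v|$ be the Euclidean norm, so that $\sum\rho_i|v_i|\le C_0|v|$. Call a map $F$ from $\mr^d$ to a Banach space \emph{uniform} if
$$\|e_{v_1}\cdots e_{v_n}F\|\le C|v_1|\cdots|v_n|\qquad\text{for every }n\ge0,$$
with $C$ depending only on $n$ and the constants in (\ref{T}). For maps of $(y,w)$ we add the constant vector fields on $H_0$ to the frame. Products and adjoints of uniform maps are uniform. So is the inverse of a uniform operator-valued map, if this inverse is bounded. The derivative of a uniform map, written in the frame, is uniform.

\emph{Step 1: a uniform immersion.} Define $\Psi:\mr^d\to H_0$ by
$$\Psi(y)(\eta)=\prod_i(2\pi)^{-1/4}e^{-u_i(\eta)/2}e^{-g_i^2/4},\qquad g_i=e^{-u_i(\eta)}(\eta_i-y_i).$$
This map is smooth because the $u_i$ are bounded. The change of variables $\eta\mapsto(g_i)$ is triangular. Hence $\Psi(y)^2d\eta$ is a probability measure $\mathbb P_y$ under which the $g_i$ are independent standard Gaussians, and $u_i(\eta)$ is a function of $g_1,\dots,g_{i-1}$. One passes from $y$ to $\eta$ by following $e_1$ for time $g_1$, then $e_2$ for time $g_2$, and so on. So
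\begin{equation}\label{S}
\max_j|u_j(\eta)-u_j(y)|\le S:=C_1\sum_i\rho_i|g_i| .
\end{equation}
By convexity of the exponential, $\mathbb E\,e^{qS}\le C(q)$ for all $q$.

Fix $v$ and put $b_i=e^{u_i(y)-u_i(\eta)}v_i$. Then
$$\Psi(y+tU(y)v)=\Psi(y)\exp\big(tM/2-t^2Q/4\big),\qquad M=\sum b_ig_i,\quad Q=\sum b_i^2 .$$
We have $e^{-2S}|v|^2\le Q\le e^{2S}|v|^2$, and the terms $b_ig_i$ are martingale differences. Burkholder's inequality \cite{Bu} implies $\|\sum d_i\|_q\le C(q)(\sum\|d_i\|_q^2)^{1/2}$ for any martingale differences $d_i$ and any $q\ge2$. It gives $\|M\|_q\le C(q)|v|$. Differentiating $n$ times at $t=0$, we get
$$\|D^n\Psi(y)[Uv,\dots,Uv]\|\le C(n)|v|^n .$$
Polarization gives the corresponding multilinear bound.

We have $e_{v'}U=U\,\mathrm{diag}(e_{v'}u_j)$, and the map $y\mapsto\mathrm{diag}(e_{v'}u_j)$ is uniform for $|v'|\le1$ by (\ref{T}). Hence $e_{v_1}\cdots e_{v_n}\Psi$ is a sum of boundedly many terms $D^j\Psi[Uv'_1,\dots,Uv'_j]$ with $\prod|v_i'|\le C\prod|v_i|$. So $\Psi$ is uniform. The operator $T(y):v\mapsto e_v\Psi(y)$ satisfies
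$$\|T(y)v\|^2=\tfrac14\mathbb EM^2=\tfrac14\mathbb EQ\ge c|v|^2 .$$
Therefore $T$ and the orthogonal projection $\Pi=T(T^*T)^{-1}T^*$ are uniform.

\emph{Step 2: separation.} Suppose that $\|\Psi(y)-\Psi(y')\|\le\ee$ with $\ee$ small, and write $y'=y+U(y)v$. We claim that $|v|\le C\ee$.

Choose a constant $S_0$ with $\mathbb P(S\le S_0)\ge3/4$. The measures $\mathbb P_y$ and $\mathbb P_{y'}$ of any set differ by at most $2\ee$. So for $\ee\le1/8$ some $\eta$ satisfies $S\le S_0$ for both $y$ and $y'$. By (\ref{S}), $|u_j(y)-u_j(y')|\le2S_0$ for all $j$.

We may assume $v\ne0$. Put $\varphi(\eta)=\langle U(y)^{-1}(\eta-y),v/|v|\rangle$. Under each of the two measures, $\varphi$ is a constant plus a sum of martingale differences. Its mean is $0$ for $\mathbb P_y$ and $|v|$ for $\mathbb P_{y'}$. Its variance is bounded for both, by (\ref{S}) and the bound just obtained. By the Cauchy--Schwarz inequality,
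$$|v|=\int\varphi\,(\Psi(y')-\Psi(y))(\Psi(y')+\Psi(y))\,d\eta\le\ee(C+|v|).$$
This proves the claim.

On the segment $y_t=y+tU(y)v$, $0\le t\le1$, the function $D(t)=\max_j|u_j(y_t)-u_j(y)|$ satisfies $D'\le C|v|e^D$ almost everywhere. So for small $\ee$,
\begin{equation}\label{seg}
\|U(y_t)^{-1}U(y)-I\|\le C\ee .
\end{equation}
In particular the segment has Riemannian length at most $C\ee$.

\emph{Step 3: the tubular neighborhood.} Define
$$\Theta(y,w)=\big(\Psi(y)+(I-\Pi(y))w,\ T(y)^*w\big).$$
This map is uniform for $\|w\|<1$, and Step 2 gives (b). Let $\mathcal J(y,w)$ be its derivative written in the frame. The operator
$$\mathcal J(y,0)(v,w')=\big(Tv+(I-\Pi)w',\ T^*w'\big)$$
is invertible, with uniformly bounded inverse. So for small $\delta$ the same holds for $\mathcal J(y,w)$ when $\|w\|<\delta$, and $\Theta$ is a local diffeomorphism into the ball of radius $2$.

Suppose that $\Theta(y,w)=\Theta(y',w')$. Then $\|\Psi(y)-\Psi(y')\|\le2\delta$, so $y'=y+U(y)v$ with $|v|\le C\delta$. Integrate the derivative of $\Theta$ along the segment from $(y,w)$ to $(y',w')$ and use (\ref{seg}). This gives
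$$\|\mathcal J(y,0)(v,w'-w)\|\le C\delta\,\|(v,w'-w)\| .$$
For small $\delta$ it forces $v=0$ and $w'=w$. Thus $\Theta$ is injective.

If $F$ is uniform, the derivative of $F\circ\Theta^{-1}$ has the form $F_1\circ\Theta^{-1}$, where $F_1$ is the frame derivative of $F$ multiplied by $\mathcal J^{-1}$. The map $F_1$ is uniform too, so by induction all derivatives of $F\circ\Theta^{-1}$ are bounded. Let $\phi$ be a smooth function of $\|w\|^2$, with $\phi(0)=1$, which vanishes for $\|w\|\ge\delta/2$. Taking $F=\phi(w)\,e_i\Theta$ gives the bounds in (a) on the image of $\Theta$.

Finally, the set $\Theta(\mr^d\times\{\|w\|\le\delta/2\})$ is closed. Indeed, suppose that $\Theta(y_n,w_n)$ converges. The points $\Psi(y_n)$ are eventually within $2\delta$ of each other, so $(y_n)$ is bounded by Step 2, and we may assume $y_n\to y$. Then $((I-\Pi(y))w_n,T(y)^*w_n)$ converges, and hence so does $w_n$. It follows that the extension of $V_i$ by zero is smooth.
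\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
By Lemma \ref{bounded}, Proposition \ref{embed} applies to our metric, with constants independent of $J$. Identify $H_0\oplus\mr^d$ with $H$. Let $a_J(x)$ be the composition of the flows of the fields $V_i$ for the times $\xi_i(x)$, in the order $i=d,\dots,1$. It is the identity outside the image of $\Theta$, and
$$a_J(x)\,\Theta(y,w)=\Theta\big(f^{\phi(w)}(x)y,\ w\big).$$
By Lemma \ref{trivial} its periodic obstructions vanish.

We can view $a_J(x)$ as the flow of a time-dependent vector field which equals $\rho_i^{-1}\xi_i(x)V_i$ during a time interval of length $\rho_i$. The total time is bounded. By (\ref{small}) and Proposition \ref{embed}(a), the field is bounded in every norm $\|\cdot\|_k$ and is Lipschitz (or $C^m$) in $x$, uniformly in $J$. The variational equations and Gronwall's inequality now give (ii) and the $C^m$ bounds.

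Let $y(n)$ be the trajectory of Lemma \ref{counter}, and put $v_J=\Theta(y(0),0)$. Then $a_J(n,x_0)v_J=\Theta(y(n),0)$. For $0\le n<n'\le L_J$ we have
$$|z_J(y(n))-z_J(y(n'))|_1=n'-n\ge1 .$$
By Lemma \ref{bounded}, $z_J$ is Lipschitz for the Riemannian metric, with a constant independent of $J$. So Proposition \ref{embed}(b) gives (iii). Conjugating by a dilation replaces the ball of radius $2$ by the unit ball.
\end{proof}

\begin{remark}\label{rank}
Each operator $Da_J(x)(v)-I$ has finite rank. Indeed, the displacement at $\Theta(y,w)$ is $\Theta(y',w)-\Theta(y,w)$ for some $y'\in\mr^d$. It depends on $w$ only through $y'$ and through the finite rank operators $\Pi(y)-\Pi(y')$ and $T(y')^*-T(y)^*$.

On the trajectory of Lemma \ref{counter}, the signal $h_{J,0}$ equals $L_J$ at time $\tau_{J,0}$ and vanishes at time $L_J$. The cocycle preserves the vector field $\partial/\partial\zeta_{J,0}$, whose length is $e^{-\mu h_{J,0}}$. So some derivative $Da_J(n,x)(v)$ has norm at least $ce^{\mu L_J}$.

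Now place the cocycles $a_J$ in unit balls at mutual distance at least $1$. The result is a Lipschitz cocycle with vanishing periodic obstructions for which every $Da(x)(v)-I$ has finite rank. The derivatives $Da(n,x)$ are unbounded, so it is not a coboundary in $\G(H)$. Thus uniformity of the compactness in (B) is essential.
\end{remark}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of \textup{(A)}]
Take $a_J$ and $v_J$ from Theorem \ref{models}, using $m+1$ in place of $m$ in the smooth case. Fix a non-principal ultrafilter on $\mathbb N$. Let $\widehat H$ be the ultrapower of $H$, that is, the Hilbert space of bounded sequences $[w_J]$ modulo those that tend to $0$ along the ultrafilter. Put
$$a(x)[w_J]=[a_J(x)w_J].$$
The remainders in Taylor's formula for $a_J(x)^{\pm1}$ are bounded uniformly in $J$. Hence $a(x)^{\pm1}$ is smooth, its derivatives are the ultraproducts of those of $a_J(x)^{\pm1}$, and it satisfies the same bounds. So $a$ is Lipschitz, and it is $C^m$ in the smooth case. It equals the identity outside the unit ball, and its periodic obstructions vanish. For $v=[v_J]$ we have
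\begin{equation}\label{sep}
\|a(n,x_0)v-a(n',x_0)v\|\ge c\qquad\text{for all }0\le n<n'.
\end{equation}

Let $H_1=\mr v$, and let $H_{j+1}$ be the closed span of $H_j$ and all the sets $a(x)^{\pm1}H_j$. These spaces are separable, and the closure of their union is invariant under every $a(x)^{\pm1}$. It is infinite dimensional, because it contains the bounded sequence in (\ref{sep}). We identify it with $H$ and restrict $a$ to it.

Suppose that $a(x)=t(\si x)t(x)^{-1}$ for a family of bijections as in the statement, and put $w=t(x_0)^{-1}v$. Then all the points $a(n,x_0)v=t(\si^nx_0)w$ lie in the compact set $\{t(x)w:x\in X\}$. This contradicts (\ref{sep}).
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
With Corollary \ref{sub} available, we can run the original argument of Liv\v{s}ic; compare \cite{NT,LW}. Fix $k\ge1$. We use two standard estimates for elements of $\G(H)$.

First, if $\|c-\id\|_k$ is bounded, then $\|gcg^{-1}-\id\|_k$ is at most $\|c-\id\|_k$ times a fixed polynomial in the norms of $D^jg^{\pm1}$, $1\le j\le k+1$. This follows from the chain rule and the formula
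$$g\circ c-g=\int_0^1Dg\big(\id+s(c-\id)\big)(c-\id)\,ds .$$
Second, if $S=\sum_i\|c_i-\id\|_k$ is bounded, then $\|c_1\cdots c_n-\id\|_k\le CS$, with $C$ independent of $n$. This follows from the discrete Gronwall inequality by induction on $k$.

Let $\delta=\dist(x,\si^nx)\le\delta_0$, and let $p$ and $z$ be given by the closing property. The element $a(n,z)=a(n,p)^{-1}a(n,z)$ is a product of the elements
$$c_i=a(i,p)^{-1}\big(a(\si^ip)^{-1}a(\si^iz)\big)a(i,p),\qquad0\le i<n .$$
Similarly, $a(n,x)a(n,z)^{-1}$ is a product of the elements
$$c_i'=a(n-i-1,\si^{i+1}x)\big(a(\si^ix)a(\si^iz)^{-1}\big)a(n-i-1,\si^{i+1}x)^{-1}.$$
By the H\"older condition, the first estimate and Corollary \ref{sub},
$$\|c_i^{\pm1}-\id\|_k\le C\delta^\alpha e^{-\alpha\la i/2},\qquad\|(c_i')^{\pm1}-\id\|_k\le C\delta^\alpha e^{-\alpha\la(n-i)/2}.$$
The second estimate then gives
\begin{equation}\label{near}
\|a(n,x)^{\pm1}-\id\|_k\le C_k\dist(x,\si^nx)^\alpha .
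\end{equation}

Take a point $x_*$ with dense orbit, and put $t(\si^nx_*)=a(n,x_*)$. This is well defined by (\ref{po}). By (\ref{near}), any two points $x,x'$ of the orbit with $\dist(x,x')\le\delta_0$ satisfy
$$\|t(x')t(x)^{-1}-\id\|_k\le C_k\dist(x,x')^\alpha .$$
Comparing with a finite $\delta_0$-net in the orbit, we see that $t^{\pm1}-\id$ is bounded on the orbit in every norm $\|\cdot\|_k$. Hence $t$ and $t^{-1}$ are $\alpha$-H\"older on the orbit in every such norm. They extend to $X$, and the extensions are inverse to each other at every point. The identity $a(x)=t(\si x)t(x)^{-1}$ holds on the orbit, and therefore on $X$ by continuity.
\end{proof}

\end{document}
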